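# A short proof that homogeneous matchbox manifolds are McCord solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Hurder proved that a homogeneous smooth matchbox manifold is a McCord solenoid. We give a short direct proof. A cut-off function makes the local transversals fit together, and Effros' theorem then produces a free action of a profinite group whose orbit space is a manifold. Replacing the cut-off function by the Edwards–Kirby theorem removes the smoothness hypothesis.

## 1. Introduction

### Definitions and statement

Let $(X,d)$ be a nonempty compact connected metric space, and let $n\ge1$. A *box* is a nonempty open set $U\subset X$ with a homeomorphic identification $U=\mathbb R^n\times T$, where $T$ is compact and totally disconnected. Its *plaques* $\mathbb R^n\times\{t\}$ are its connected components. A *sub-box* is the product of an open ball, identified diffeomorphically with $\mathbb R^n$, and a nonempty clopen subset of $T$. Sub-boxes form a basis of the topology of $U$.

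The space $X$ is a *matchbox manifold* if it is covered by boxes. Its *leaves* are its path components. It is *minimal* if every leaf is dense, and *homogeneous* if its homeomorphism group acts transitively.

An $\mathbb R^n$-valued function of $(a,t)\in\mathbb R^n\times T$ is *leafwise smooth* if its $a$-derivatives of all orders exist and are jointly continuous. A matchbox manifold is *smooth* if it has an atlas of boxes whose coordinate changes have leafwise smooth first components.

A *solenoid* is an inverse limit of closed connected $n$-manifolds $M_0\leftarrow M_1\leftarrow\cdots$ under coverings of degree at least 2. It is a *McCord solenoid* if all the compositions $M_j\to M_i$ are regular coverings.

**Theorem A.** *Let $X$ be a homogeneous matchbox manifold. Then $X$ is minimal, and a profinite group $K$ acts freely and continuously on $X$ so that $X/K$ is a closed $n$-manifold. If $K$ is finite, then $X$ is a closed manifold. Otherwise $X$ is homeomorphic to a McCord solenoid.*

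Closed manifolds are the degenerate case of the theorem, left implicit in [CH].

### Previous results

McCord [Mc] showed that McCord solenoids are homogeneous. The converse for $n=1$ is due to Hagopian [H] and to Aarts, Hagopian and Oversteegen [AHO]. Clark [C] treated bundles over tori. Fokkink and Oversteegen [FO] showed that a homogeneous solenoid is homeomorphic to a McCord solenoid.

Clark and Hurder [CH, Theorem 1.2] proved the theorem for all smooth $X$. This settled a strong form of [FO, Conjecture 4] under the smoothness assumption. Theirs is the only proof for general $n$ that I know, and it is the one cited in the recent accounts [V, AMV]. It has four stages:

1. Deduce equicontinuity of the holonomy pseudogroup from Effros' theorem.
2. Code the orbits of the pseudogroup.
3. Use a transverse Cantor foliation to obtain a tower of coverings.
4. Make the tower regular by studying normal cores in fundamental groups.

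The transverse foliation is the hardest ingredient. It is constructed in the long companion paper [CHL] from stable Delaunay triangulations of the leaves. A related structure, a simplicial box decomposition, was obtained in [ALM] from a triangulation theorem for $C^1$ laminations; see also [L].

### What is new

- **Sections 2 and 3 are a complete proof of the Clark–Hurder theorem.** The triangulation theory is replaced by a short induction on charts (Proposition 2). The group $K$ is then written down directly. No Riemannian metrics, triangulations, pseudogroups, codings or fundamental groups are used.
- **Section 4 removes the smoothness assumption**, by changing one lemma. To my knowledge this is new in general dimension.
- **Section 5 proves the companion result** [CH, Theorem 1.4], that equicontinuity characterizes solenoids, also without smoothness. It is not needed for Theorem A.

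Beyond calculus and general topology, Sections 2 and 3 use only the following two classical facts.

**Effros' theorem** ([E]; see [vM] for a short proof). *If $X$ is a homogeneous compact metric space and $\varepsilon>0$, there is $\delta>0$ with the following property. Whenever $d(x,y)<\delta$, some homeomorphism $h$ of $X$ satisfies $hx=y$ and $d(z,hz)<\varepsilon$ for all $z$.*

**Van Dantzig's theorem** ([HR, Theorem 7.7]). *In a compact totally disconnected group, the open normal subgroups form a neighbourhood basis of the identity. Thus the group is profinite.*

Several ideas are borrowed. The use of Effros' theorem in this problem goes back to [H, AHO, C, FO], and the minimality argument adapts those of [AHO, C]. The bracket is Ruelle's notation for a local product structure [R]. Gluing product charts one at a time is familiar from Siebenmann's treatment of topological submersions [S].

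## 2. Making the transversals fit together

In Sections 2 and 3, $X$ is a smooth matchbox manifold and all boxes belong to its maximal smooth atlas. Homogeneity is not used in this section.

**Lemma 1.** *Let $O,O'\subset\mathbb R^n$ be bounded open sets with $\overline O\subset O'$. Let $V$ be a compact totally disconnected metric space and $t_0\in V$. Let $f\colon O'\times V\to\mathbb R^n$ be leafwise smooth, with $f(a,t_0)=a$. After shrinking $V$ to a clopen neighbourhood of $t_0$, there is a smooth coordinate change $(a,t)\mapsto(g(a,t),t)$ of $\mathbb R^n\times V$ onto itself with $g=f$ on $O\times V$.*

*Proof.* Take a smooth function $\rho$ with compact support in $O'$ and $\rho=1$ on $O$. Put
$$g(a,t)=a+\rho(a)\,\bigl(f(a,t)-a\bigr).$$
For $t$ near $t_0$ we have $\|D_ag-I\|\le\frac12$ on all of $\mathbb R^n$. By the contraction principle and the inverse function theorem, each such $g(\cdot,t)$ is a diffeomorphism of $\mathbb R^n$, and the inverses form a leafwise smooth map. ∎

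The *standard bracket* of a box is
$$[(a,s),(b,t)]=(a,t).$$
For compact $A\subset X$, write $\Delta_A=\{(z,z):z\in A\}$. A *bracket near $A$* is a continuous map $(x,y)\mapsto[x,y]\in X$, defined on an open neighbourhood of $\Delta_A$ in $X\times X$, such that every point of $A$ lies in an *adapted box*. This means a box $U$ such that the map is defined on $U\times U$ and equals the standard bracket of $U$ there. Sub-boxes of adapted boxes are adapted.

**Proposition 2.** *There is a bracket near $X$.*

*Proof.* Let $D$ be the closed unit ball of $\mathbb R^n$. The space $X$ is a finite union of sets $A'=D\times T$, each taken in some box $E=\mathbb R^n\times T$. By induction, starting from the empty set, it suffices to turn a bracket near a compact set $A$ into a bracket near $A\cup A'$. We shall change the coordinates of $E$ so that its standard bracket agrees with the given one near $\Delta_{A\cap A'}$.

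*Projection to one plaque.* Fix $t_0\in T$. Choose bounded open sets $O,O'$, possibly empty, such that
$$\{a\in D:(a,t_0)\in A\}\subset O\subset\overline O\subset O'$$
and $\overline{O'}\times\{t_0\}$ is covered by adapted boxes. For $x=(a,t)\in E$, put
$$r(x)=[x,(a,t_0)]$$
whenever this is defined.

Let $z\in\overline{O'}\times\{t_0\}$, and take an adapted box $U\subset E$ containing $z$. Write its coordinates as $\langle u,s\rangle$, with $z=\langle u_0,s_0\rangle$. If $x=(a,t)$ is close to $z$, the segment from $z$ to $(a,t_0)$ lies in $U$, hence in the plaque $s=s_0$. Therefore
$$r\langle u,s\rangle=\langle u,s_0\rangle \tag{1}$$
on some sub-box $U_z\ni z$ of $U$. The plaque $s=s_0$ is connected, so it lies in $\mathbb R^n\times\{t_0\}$.

The boxes $U_z$ cover $\overline{O'}\times V$ for some clopen $V\ni t_0$. On their union we may write $r(x)=(f(x),t_0)$. Then $f(a,t_0)=a$. By (1), $f$ is leafwise smooth, and on each $U_z$ it depends only on $u$.

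*New coordinates near that plaque.* Apply Lemma 1 to get new coordinates $(g,t)$ on $\mathbb R^n\times V$, with $g=f$ on $O\times V$. Since $A$ is compact, we may shrink $V$ so that also
$$A\cap(D\times V)\subset O\times V. \tag{2}$$

If $x,y$ are close to a point $w\in O\times V$, then $x$, $y$ and $[x,y]$ lie in $O\times V$ and in a common $U_z$. The point $[x,y]$ has the same $u$-coordinate as $x$, hence the same $g$-coordinate. It lies in the same plaque of $U_z$ as $y$, hence has the same $t$-coordinate as $y$. So near $(w,w)$ the given bracket is the standard bracket of the coordinates $(g,t)$.

*New coordinates on $E$.* Finitely many of the clopen sets $V$ cover $T$. Make them disjoint by removing the earlier ones from each. The new coordinates then live on disjoint clopen pieces of $E$, so together they form one coordinate system on $E$. By (2), its standard bracket agrees with the given bracket on an open neighbourhood $N$ of $\Delta_{A\cap A'}$.

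*Gluing.* The compact sets $\Delta_A\setminus N$ and $\Delta_{A'}\setminus N$ are disjoint. Give them disjoint open neighbourhoods $N_1$ and $N_2$, with $N_1$ in the domain of the given bracket and $N_2\subset E\times E$. Use the given bracket on $N\cup N_1$ and the new standard bracket of $E$ on $N\cup N_2$. These agree on the overlap $N$. Every point of $A$ lies in a small sub-box of an old adapted box that is still adapted. Every point of $A'$ lies in a small adapted sub-box of $E$, taken in the new coordinates. ∎

From now on, fix a bracket near $X$. By the Lebesgue number lemma, we may rescale $d$ so that every open ball of radius 1 lies in an adapted box. For $0<\varepsilon\le1$, put
$$P_\varepsilon=\{(x,y): d(x,y)<\varepsilon,\ [x,y]=y\}.$$
In *any* adapted box containing $x$ and $y$, the equation $[x,y]=y$ says that $x$ and $y$ have the same first coordinate. Hence the relation $P_\varepsilon$ is reflexive and symmetric, and
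$$P_{1/2}\circ P_{1/2}\subset P_1. \tag{3}$$

## 3. Proof of Theorem A for smooth $X$

Assume that $X$ is homogeneous. Call a continuous map $g\colon X\to X$ an *$\varepsilon$-slide* if $(x,gx)\in P_\varepsilon$ for all $x$. By (3), a composition of two $\frac12$-slides is a 1-slide.

**Step 1. $X$ is minimal.**

Let $U=\mathbb R^n\times T$ be a box, let $S=\{0\}\times T$, and let $Y$ be the union of the leaves meeting $U$. Choose $\varepsilon$ so that the $\varepsilon$-neighbourhood of $S$ lies in $U$, and take $\delta$ from Effros' theorem.

Suppose $x\in Y$ and $d(x,y)<\delta$, and let $h$ be the resulting homeomorphism. It carries a path from $x$ to $S$ onto a path from $y$ to $U$, so $y\in Y$. Thus $Y$ equals its own $\delta$-neighbourhood, and is clopen. Since $X$ is connected, $Y=X$. So every leaf meets every box.

**Step 2. Two 1-slides that agree at one point are equal.**

Let $g,g'$ be 1-slides and $\gamma$ a path. The set of times $s$ with $g\gamma(s)=g'\gamma(s)$ is closed.

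It is also open. On an interval around such a time, $\gamma$, $g\gamma$ and $g'\gamma$ stay in one adapted box. There $g\gamma$ and $g'\gamma$ have the same first coordinate as $\gamma$, and their second coordinates are constant.

So if $g$ and $g'$ agree at a point, they agree on its leaf, which is dense.

**Step 3. For $0<\varepsilon\le\frac12$ there is $\delta\in(0,1]$ such that, whenever $(x,y)\in P_\delta$, some homeomorphism that is an $\varepsilon$-slide takes $x$ to $y$.**

Since $[z,z]=z$ and $X$ is compact, there is $\eta\in(0,1]$ such that $d(z,w)<\eta$ implies $d(z,[z,w])<\varepsilon$. Take $\delta$ from Effros' theorem for $\eta$, and let $h$ be the resulting homeomorphism with $hx=y$. Put
$$g(z)=[z,hz],\qquad g'(z)=[z,h^{-1}z].$$
Both are $\varepsilon$-slides, with $gx=[x,y]=y$ and $g'y=[y,x]=x$. Thus $g'g$ and $gg'$ are 1-slides with a fixed point. By Step 2, both are the identity.

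**Step 4. The group.**

Let $\delta_0$ be given by Step 3 for $\varepsilon=\frac12$. Choose an adapted box $U=\mathbb R^n\times T$ of diameter less than $\delta_0$. Put $S=\{0\}\times T$, fix $x_0\in S$, and define
$$K=\{g\in\operatorname{Homeo}(X): g\text{ is a }\tfrac12\text{-slide and }g(S)=S\}.$$

The set $K$ contains the identity and is closed under inverses. If $g,g'\in K$, then $gg'$ is a 1-slide preserving $S$, so $(x_0,gg'x_0)\in P_{\delta_0}$. By Step 3, some $\frac12$-slide agrees with $gg'$ at $x_0$. By Step 2, it equals $gg'$. Hence $K$ is a group. It acts freely, again by Step 2.

If the $\varepsilon$-neighbourhood of $S$ lies in $U$, then every $\varepsilon$-slide maps $S$ into $S$. Applying this to the homeomorphisms of Step 3 and their inverses gives:

> $(*)$ For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $(x,y)\in P_\delta$, we have $y=gx$ for some $g\in K$ moving every point by less than $\varepsilon$.

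**Step 5. $K$ is profinite.**

With the topology of uniform convergence, $K$ is a metrizable topological group acting continuously on $X$.

Given a sequence $g_k\in K$, pass to a subsequence with $g_kx_0\to y\in S$. By $(*)$, for large $k$ there are $h_k\in K$ with $h_ky=g_kx_0$ and $h_k\to\mathrm{id}$. The elements $h_k^{-1}g_k$ all send $x_0$ to $y$, so they are one and the same element $g\in K$. Then $g_k=h_kg\to g$. Hence $K$ is compact.

The map $g\mapsto gx_0$ is a continuous injection of $K$ into $S$, so $K$ is totally disconnected.

**Step 6. $X/K$ is a closed manifold.**

Since $K$ is compact, $X/K$ is a compact connected metrizable space. The orbit map $\pi\colon X\to X/K$ is open.

Take any $\delta$ as in $(*)$, and any adapted box $\mathbb R^n\times T'$ of diameter less than $\delta$. Two points of this box in the same orbit have the same first coordinate, because $K$ consists of slides. The converse holds by $(*)$. Hence $\pi(a,t)=e(a)$ for a continuous injection $e\colon\mathbb R^n\to X/K$. This map is open, because $e(O)=\pi(O\times T')$. Such boxes cover $X$, so the maps $e$ are charts covering $X/K$.

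**Step 7. The tower.**

If $K$ is finite, then $\pi$ is a covering map and $X$ is a closed manifold.

Otherwise, choose open normal subgroups $K=K_0\supsetneq K_1\supsetneq\cdots$ of $K$ with trivial intersection, and put $M_i=X/K_i$. For $j>i$, the map $M_j\to M_i$ is the orbit map of a free action of the nontrivial finite group $K_i/K_j$ on a compact connected Hausdorff space. It is therefore a regular covering of degree at least 2. By Step 6, every $M_i$ is a closed connected $n$-manifold.

A point of $\varprojlim M_i$ is a nested sequence of compact orbits $K_ix_i$. Their intersection contains a point $x$, and then equals $\bigcap_iK_ix=\{x\}$, since the action is free. So $X\to\varprojlim M_i$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. ∎

This completes the proof of the Clark–Hurder theorem.

## 4. Removing smoothness

Smoothness was used only to apply Lemma 1. Its topological substitute comes from the following result about Euclidean space.

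**Edwards–Kirby theorem** ([EK, Theorem 5.1], taking the final stage of the deformation). *Let $C\subset O'\subset\mathbb R^n$, with $C$ compact and $O'$ open. Let $\mathcal E$ be the space of topological embeddings $O'\to\mathbb R^n$, with the compact-open topology. There are a neighbourhood $\mathcal N\subset\mathcal E$ of the inclusion, a compact set $L\subset O'$, and a continuous map $e\mapsto e^*$ from $\mathcal N$ to $\mathcal E$, such that $e^*$ is the identity on $C$ and $e^*=e$ outside $L$.*

**Lemma 3.** *In Lemma 1, replace leafwise smoothness by the assumption that $f$ is continuous and each $f_t=f(\cdot,t)$ is injective. Then the conclusion holds with $(a,t)\mapsto(g(a,t),t)$ a homeomorphism.*

*Proof.* By invariance of domain, each $f_t$ is an open embedding. Take $C=\overline O$, and shrink $V$ so that all $f_t$ lie in $\mathcal N$. Define continuous injections $O'\times V\to\mathbb R^n\times V$ by
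$$F(a,t)=(f_t(a),t),\qquad F^*(a,t)=(f_t^*(a),t).$$

Both are open. To see this, let $e_t$ be either family, fix $(a,s)$, and let $W$ be a neighbourhood of $a$. Take a closed ball $Q\subset e_s(W)$ of some radius $2\sigma$ about $e_s(a)$. For $t$ near $s$, the map $e_te_s^{-1}$ moves the points of $Q$ by less than $\sigma$. By Brouwer's fixed point theorem, $e_t(W)$ then contains the concentric ball of radius $\sigma$.

Define $G=F\circ(F^*)^{-1}$ on $F^*(O'\times V)$, and $G=\mathrm{id}$ outside the compact set $F^*(L\times V)$. These definitions agree on the overlap, so $G$ is a local homeomorphism preserving $t$. On each plaque it is proper, hence a covering of $\mathbb R^n$, hence bijective. So $G$ is a homeomorphism. Finally, $G=F$ on $O\times V$, because $F^*$ is the identity there. ∎

To use Lemma 3 in Proposition 2, we check that $f_t$ is injective on $O'$ for $t$ near $t_0$. By (1), $f$ is injective on each connected subset of a box $U_z$. By compactness, we may choose $\lambda>0$ and shrink $V$ so that:

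- for each $a\in\overline{O'}$, the set $B(a,\lambda)\times V$ lies in some $U_z$;
- $|f_t(a)-a|<\lambda/2$ on $O'\times V$.

If $f_t(a)=f_t(b)$, then $|a-b|<\lambda$. So $(a,t)$ and $(b,t)$ lie in a connected subset of some $U_z$, and $a=b$.

Thus Proposition 2 holds for every matchbox manifold. Section 3 applies unchanged, and Theorem A follows in general. ∎

## 5. The equicontinuous case

Consider a finite open cover of $X$ by sets $U_i=\mathbb R^n\times T_i$, with projections $\tau_i$ onto totally disconnected metric spaces $(T_i,d_i)$. Suppose each plaque of $U_i$ meets at most one plaque of $U_j$. The regular covers of [CH] are of this kind. The rule $h_{ji}(\tau_ix)=\tau_jx$ defines maps $\tau_i(U_i\cap U_j)\to T_j$.

The space $X$ is *equicontinuous* if some such cover has the following property. For every $\varepsilon>0$ there is $\delta>0$ such that every composition of the maps $h_{ji}$ takes $\delta$-close points of its domain to $\varepsilon$-close points.

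**Theorem B.** *A matchbox manifold, smooth or not, is equicontinuous if and only if it is a closed manifold or is homeomorphic to a solenoid.*

*Proof.* The easy direction is as in [CH, Proposition 10.1]. Let $X=\varprojlim M_k$, allowing coverings of degree one. Cover $M_0$ by finitely many open balls so small that any two that meet lie in a common coordinate ball. Their preimages in $X$ are products of a ball and a fibre, and the maps $h_{ji}$ are given by path lifting. These maps are isometries for the metric $2^{-\min\{k:\,x_k\ne y_k\}}$ on the fibres.

Conversely, let $X$ be equicontinuous. Fix a bracket and define $P_\varepsilon$ as in Section 2.

**(a) For each $\eta\in(0,1)$ there is $\delta>0$ such that every path in $P_1$ starting in $P_\delta$ stays in $P_\eta$.**

Choose compact sets $C_i\subset U_i$ whose interiors cover $X$. For $\lambda\in(0,1)$, consider the compact sets
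$$Z_i=\{(x,y)\in P_1: x\in C_i,\ d(x,y)\le\lambda\}.$$
Fix $\lambda$ so small that, for each $(x,y)\in Z_i$, both points lie in a subset (ball)$\times$(open set) of $U_i$ that is contained in an adapted box. If $\tau_ix=\tau_iy$, they then lie in one plaque of the adapted box, so $x=y$. Hence the continuous functions $d(x,y)$ and $d_i(\tau_ix,\tau_iy)$ have the same zeros on $Z_i$. By compactness, each is uniformly small when the other is small.

We may assume $\delta\le\eta\le\lambda$. Suppose a path $(x_s,y_s)$ in $P_1$ starts in $P_\delta$ and first reaches distance $\eta$ at $s=1$. Subdivide $[0,1]$ so that $x_s$ stays in a single $C_i$ on each piece. On that piece, $\tau_ix_s$ and $\tau_iy_s$ are constant. So one composition of the maps $h_{ji}$ takes the transverse coordinates of $x_0,y_0$ to those of $x_1,y_1$. If $\delta$ is small enough in terms of $\eta$, equicontinuity and the previous paragraph give $d(x_1,y_1)<\eta$, a contradiction.

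**(b) For each $\varepsilon\in(0,\frac12]$ there are $\delta>0$ and a closed equivalence relation $R$, with open quotient map, such that $P_\delta\subset R\subset P_\varepsilon$.**

Cover $X$ by finitely many compact sets $D\times T$, taken in adapted boxes of diameter less than $\varepsilon$. Choose $\eta<1$ so that the $\eta$-neighbourhood of each such set lies in its box. A chain of $P_\eta$-related points starting at $(a,t)\in D\times T$ then stays in $\{a\}\times T$. So the equivalence relation generated by $P_\eta$ lies in $P_\varepsilon$.

Take $\delta$ from (a). Let $Q\subset P_\eta$ be the union of the path components of $P_1$ that meet $P_\delta$; it is symmetric. Let $R$ be the equivalence relation generated by $Q$. Then $P_\delta\subset R\subset P_\varepsilon$.

In an adapted box, $(a,s)\,Q\,(a,t)$ implies $(b,s)\,Q\,(b,t)$ for every $b$. Indeed, as the first coordinate moves from $a$ to $b$, (a) prevents the distance between the two points from reaching $\eta$. Applying this to each link of a chain, we find that in any adapted box containing the ball of radius $\frac12$ about $(a,s)$,
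$$(a,s)\,R\,(a,t)\ \Longrightarrow\ (b,s)\,R\,(b,t)\quad\text{for all }b. \tag{4}$$

If $(a,s)\,R\,(a,t)$ and $(b,t')$ is near $(a,t)$, then $(b,t')\,R\,(b,t)\,R\,(b,s)$, and $(b,s)$ is near $(a,s)$. So the saturation of an open set is open, and the quotient map is open.

Next, let $(x_k,y_k)\in R$ converge to $(x,y)$. In an adapted box containing $B(x,1)$, write $x_k=(a_k,s_k)$ and $y_k=(a_k,t_k)$ for large $k$, with $a_k\to a$. By (4) and $P_\delta\subset R$, for large $k$ we have
$$x\,R\,(a,s_k)\,R\,(a,t_k)\,R\,y.$$
So $R$ is closed.

**(c) The tower.**

By (b), choose relations $P_{\delta_k}\subset R_k\subset P_{\varepsilon_k}$ with $\varepsilon_{k+1}\le\delta_k$ and $\varepsilon_k\to0$. Then $R_{k+1}\subset R_k$.

Each $M_k=X/R_k$ is compact, connected and metrizable. Exactly as in Step 6, every adapted box of diameter less than $\delta_k$ gives a chart of $M_k$. A sufficiently small adapted box gives charts of both $M_{k+1}$ and $M_k$, in which the natural map $M_{k+1}\to M_k$ is the identity. This map is therefore a local homeomorphism of closed connected manifolds, hence a finite covering.

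A nested sequence of $R_k$-classes intersects in exactly one point, so $X\cong\varprojlim M_k$. Deleting the coverings of degree one leaves either a solenoid or a closed manifold. ∎
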